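\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Bier{\mathrm{Bier}}
\def\sK{\mathcal K}
\def\sL{\mathcal L}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}

\title[Bordism classes of canonical toric manifolds]{Unitary bordism classes of canonical toric manifolds\\ by a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gruji\'c and Limonchenko that two canonical toric manifolds of the same dimension are unitary bordant exactly when their Bier spheres have the same $h$-vector. The proof compares two ranks and evaluates no Chern number. As applications, we recover their $f$-vector criterion, their expansion of a bordism class by the $\alpha$-vector, and their basis of the group generated by these classes.
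\end{abstract}

\maketitle

\section{Introduction}

A construction of Bier~\cite{Bier} from 1992 assigns a simplicial sphere $\Bier(\sK)$ of dimension $m-2$ to every simplicial complex $\sK$ on $[m]=\{1,\ldots,m\}$ other than the full simplex. For the role of these spheres in topological combinatorics, see~\cite{Matousek}; their face numbers were determined in~\cite{BPSZ}.

Bier spheres entered toric topology through their starshaped realizations~\cite{JTZ} and their characteristic maps~\cite{LS}. Limonchenko, Timotijevi\'c and \v{Z}ivaljevi\'c~\cite{LTZ} showed that $\Bier(\sK)$ underlies a canonical complete regular fan. The associated variety $X_\sK$, which need not be projective, is called the canonical toric manifold of $\sK$.

Gruji\'c and Limonchenko~\cite[Theorem 3.19]{GL} proved that the $h$-vector of $\Bier(\sK)$ is a complete invariant of the unitary bordism class of $X_\sK$. Theirs is the only earlier proof known to us. It expands the products of Chern classes using transition matrices of symmetric functions, and evaluates the resulting monomials by Euler characteristics of links in $\sK$. It then studies the eigenspaces of an involution induced by Alexander duality, and finally passes from the $f$-vector of $\sK$ to the $h$-vector of $\Bier(\sK)$.

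In this paper, we prove the same result, Theorem~\ref{main} below, without any of these steps. The total Chern class of $X_\sK$ has $m$ formal roots, and they all have the same square. This forces the classes $[X_\sK]$ to generate a group of rank at most $\lfloor\frac{m+1}{2}\rfloor$. The $\chi_y$-genus sends $[X_\sK]$ to the $h$-polynomial of $\Bier(\sK)$, and it is easy to exhibit $\lfloor\frac{m+1}{2}\rfloor$ linearly independent $h$-polynomials. So the genus is injective on this group, which is the theorem.

Injectivity also turns identities between $h$-polynomials into identities between bordism classes. In this way we obtain the other two descriptions of $[X_\sK]$ given in~\cite[Theorems 3.15 and 3.16]{GL}, see Corollary~\ref{fcriterion} and Theorem~\ref{additive}.

The class $u$ and the complexes $\sK_j$ used below are taken from~\cite{GL}, where the $\chi_y$-genus is also applied to $X_\sK$. The equality of the squares is implicit in the formula for the Pontryagin classes given there, and it has an earlier counterpart in the cohomology of polygon spaces, computed by Hausmann and Knutson~\cite{HK}. Our contribution is to use this equality as a bound on the rank and to match the bound with the $\chi_y$-genus. No result of~\cite{GL} is assumed.

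\section{Basic definitions and constructions}

This section fixes the notation and states the classical results that we need. Throughout,
\[
m\geq 2,\qquad n:=m-1,\qquad r:=\lfloor n/2\rfloor+1=\Big\lfloor\frac{m+1}{2}\Big\rfloor .
\]
By a \emph{complex} we mean a family $\sK$ of subsets of $[m]$ that is closed under taking subsets, contains $\varnothing$, and does not contain $[m]$. Ghost vertices are allowed. Let $[m']=\{1',\ldots,m'\}$ be a disjoint copy of $[m]$.

\begin{definition}
The \emph{Bier sphere} of $\sK$ is the $(n-1)$-dimensional simplicial sphere
\[
\Bier(\sK):=\{I\sqcup J'\mid I,J\subseteq[m],\ I\cap J=\varnothing,\ I\in\sK,\ [m]\setminus J\notin\sK\}.
\]
Its \emph{$h$-vector} $(h_0,\ldots,h_n)$ consists of the coefficients of the \emph{$h$-polynomial}
\[
h_\sK(t)=\sum_{i=0}^n h_i(\Bier(\sK))\,t^{n-i}:=\sum_{\sigma\in\Bier(\sK)}(t-1)^{n-|\sigma|}.
\]
\end{definition}

We have $h_0=1$, and the Dehn--Sommerville relations $h_i=h_{n-i}$ hold, see~\cite{BPSZ} or Lemma~\ref{hformula} below.

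\begin{construction}[{\cite[Section 3]{LTZ}}]
Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$, and let $e_m:=-e_1-\cdots-e_n$. Attach the vector $-e_i$ to the vertex $i$ and the vector $e_i$ to the vertex $i'$. The faces of $\Bier(\sK)$ then span the cones of a complete regular fan in $\R^n$. Its toric variety is the \emph{canonical toric manifold} $X_\sK$.
\end{construction}

Let $x_i,x_i'\in H^2(X_\sK;\Z)$ be the classes of the invariant divisors corresponding to $i$ and $i'$; the class of a ghost vertex is set to zero. On any toric manifold, the divisor classes satisfy the Stanley--Reisner relations and the linear relations of the fan, and their elementary symmetric functions are the Chern classes~\cite[\S12.4, \S13.1]{CLS}. Since $\{i,i'\}$ is never a face, for $X_\sK$ this gives
\begin{equation}\label{relations}
x_ix_i'=0,\qquad x_1'-x_1=\cdots=x_m'-x_m=:u,\qquad c(X_\sK)=\prod_{i=1}^m(1+x_i)(1+x_i').
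\end{equation}

We use two standard facts about the unitary bordism group $\Omega^U_{2n}$.
\begin{itemize}
\item[(A)] By the theorem of Milnor and Novikov, the Chern numbers $c_I$, $I\vdash n$, define an injective homomorphism from $\Omega^U_{2n}$ to a free abelian group of finite rank~\cite[Chapter VII]{Stong}.
\item[(B)] The Hirzebruch genus $\chi_y\colon\Omega^U_{2n}\to\Q[y]$ is a homomorphism~\cite{Hirzebruch}. For the toric manifold of any complete regular fan $\Sigma$ in $\R^n$, projective or not, it equals $\sum_{\sigma\in\Sigma}(-1-y)^{n-\dim\sigma}$, see~\cite[Section 1]{MS}. In particular, $\chi_{-t}[X_\sK]=h_\sK(t)$.
\end{itemize}

\section{Characteristic numbers}

Denote by $B_m\subseteq\Omega^U_{2n}$ the subgroup generated by the classes $[X_\sK]$ of all complexes $\sK$ on $[m]$. It is free abelian by (A). We bound its rank from above by means of the Chern classes, and from below by means of the $\chi_y$-genus.

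\subsection{Chern numbers}

\begin{lemma}\label{upper}
The rank of $B_m$ is at most $r$.
\end{lemma}

\begin{proof}
Put $z_i:=x_i+x_i'$. By~\eqref{relations},
\[
c(X_\sK)=\prod_{i=1}^m(1+z_i),\qquad z_i^2=(x_i'-x_i)^2=u^2 .
\]
Hence the power sums $s_k:=z_1^k+\cdots+z_m^k$ are
\[
s_{2k}=m\,u^{2k},\qquad s_{2k+1}=c_1u^{2k}.
\]
Newton's formulas express the Chern classes as universal rational polynomials in the power sums. So for each $I\vdash n$ we have
\[
c_I[X_\sK]=\sum_{k=0}^{r-1}a_{I,k}\,\big\langle c_1^{\,n-2k}u^{2k},[X_\sK]\big\rangle ,
\]
where the rational numbers $a_{I,k}$ depend on $m$, $I$ and $k$, but not on $\sK$. Thus the vector of Chern numbers of every $X_\sK$ lies in the rational span of the same $r$ vectors $(a_{I,k})_{I\vdash n}$. The lemma follows from (A).
\end{proof}

\subsection{\texorpdfstring{$\chi_y$}{chi-y}-genus}

For $0\leq j\leq n$, consider the complex and the manifold
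\[
\sK_j:=\{S\subseteq[m]\mid S\not\supseteq\{j+1,\ldots,m\}\},\qquad X_j:=X_{\sK_j}.
\]

\begin{lemma}\label{lower}
The $h$-polynomial of $\Bier(\sK_j)$ is
\[
H_{n,j}(t):=(1+t)^j(1+t+\cdots+t^{n-j}).
\]
The $r$ polynomials $H_{n,j}$ with $n-j$ even are linearly independent.
\end{lemma}

\begin{proof}
The condition $[m]\setminus J\notin\sK_j$ means that $J\subseteq[j]$. So a face of $\Bier(\sK_j)$ consists of at most one element from each pair $\{i,i'\}$ with $i\leq j$, together with a proper subset of $\{j+1,\ldots,m\}$. Summing over these independent choices, we get
\[
h_{\sK_j}(t)=\big((t-1)+2\big)^j\cdot\frac{t^{m-j}-1}{t-1}=H_{n,j}(t).
\]
If $n-j$ is even, then $H_{n,j}$ vanishes at $t=-1$ to order exactly $j$. Polynomials with distinct orders of vanishing at a point are linearly independent.
\end{proof}

\subsection{Unitary bordism classes of canonical manifolds}

Comparing the two lemmas gives the main result.

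\begin{theorem}\label{main}
The group $B_m$ has rank $\lfloor\frac{m+1}{2}\rfloor$, and the $\chi_y$-genus is injective on it. Consequently, for any simplicial complexes $\sK,\sL\neq 2^{[m]}$ on $[m]$ with $m\geq2$,
\[
[X_\sK]=[X_\sL]\ \text{in}\ \Omega^U_*
\quad\Longleftrightarrow\quad
h_i(\Bier(\sK))=h_i(\Bier(\sL))\ \text{ for }\ 1\leq i\leq\Big\lfloor\frac{m-1}{2}\Big\rfloor .
\]
\end{theorem}

\begin{proof}
By (B) and Lemma~\ref{lower}, the image of $\chi_{-t}\colon B_m\to\Q[t]$ has rank at least $r$. By Lemma~\ref{upper}, the group $B_m$ has rank at most $r$. So its rank is $r$ and the kernel has rank zero. As $B_m$ is free, the kernel is trivial.

Therefore $[X_\sK]=[X_\sL]$ if and only if $h_\sK=h_\sL$. Since $h_0=1$ and $h_i=h_{n-i}$, this is the stated condition.
\end{proof}

\begin{example}\label{threefolds}
Let $m=4$. Then $X_1$ is the blow-up of $\C P^3$ at a point and $X_3=(\C P^1)^3$. Their $h$-vectors are $(1,2,2,1)$ and $(1,3,3,1)$. If $\Bier(\sK)$ has $h$-vector $(1,h_1,h_1,1)$, then Theorem~\ref{main} gives
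\[
[X_\sK]=(3-h_1)[X_1]+(h_1-2)[X_3].
\]
The theorem does not extend to all toric manifolds. As computed in~\cite[Example 3.10]{GL}, the number $c_1^3$ equals $56$ for $X_1$ and $54$ for $\C P^1\times\C P^2$, although the two $h$-vectors agree.
\end{example}

\begin{remark}
In~\cite[Proposition 3.9]{GL}, the manifold $X_j$ is stated to be diffeomorphic to $(\C P^1)^j\times\C P^{n-j}$. This fails in general. For $m=4$, the relations~\eqref{relations} give $c_1\equiv 4u\equiv0\pmod 2$, so $X_1$ is spin, whereas $\C P^1\times\C P^2$ is not. The $h$-polynomials do coincide, by Lemma~\ref{lower}, and that is all we use.
\end{remark}

\subsection{\texorpdfstring{$f$- and $\alpha$}{f- and alpha}-vectors}

We now apply Theorem~\ref{main} to describe $[X_\sK]$ in terms of $\sK$ itself. Let $f_{i-1}(\sK)$ be the number of faces of $\sK$ with $i$ elements. The next formula, and the description of faces by intervals in its proof, are due to Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler~\cite{BPSZ}.

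\begin{lemma}\label{hformula}
For every complex $\sK$,
\begin{equation}\label{hf}
(t-1)\,h_\sK(t)=\sum_{S\in\sK}\big(t^{m-|S|}-t^{|S|}\big).
\end{equation}
In particular, $t^nh_\sK(1/t)=h_\sK(t)$, and $h_i-h_{i-1}=f_{i-1}(\sK)-f_{m-i-1}(\sK)$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Encode a face $\sigma=I\sqcup J'$ by the pair $I\subseteq C$, where $C=[m]\setminus J$. The pairs that occur are those with $I\in\sK$ and $C\notin\sK$, and $m-|\sigma|=|C\setminus I|$. Writing $\mathbf 1_\sK$ for the indicator function of $\sK$, we obtain
\[
(t-1)\,h_\sK(t)=\sum_{I\subseteq C\subseteq[m]}\big(\mathbf 1_\sK(I)-\mathbf 1_\sK(C)\big)(t-1)^{|C\setminus I|}
=\sum_{I\in\sK}t^{m-|I|}-\sum_{C\in\sK}t^{|C|}
\]
by the binomial theorem. The last two claims follow by substituting $1/t$ for $t$ and by comparing the coefficients of $t^{m-i}$.
\end{proof}

Together with Theorem~\ref{main}, this gives the criterion of~\cite[Theorem 3.16]{GL}.

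\begin{corollary}\label{fcriterion}
For complexes $\sK$ and $\sL$ on $[m]$, the equality $[X_\sK]=[X_\sL]$ holds in $\Omega^U_*$ if and only if
\[
f_{i-1}(\sK)-f_{i-1}(\sL)=f_{m-i-1}(\sK)-f_{m-i-1}(\sL)\quad\text{for }\ 1\leq i\leq\Big\lfloor\frac{m-1}{2}\Big\rfloor .
\]
\end{corollary}

\begin{definition}[see {\cite[Section 3.1]{GL}}]
The \emph{$\alpha$-vector} of $\sK$ consists of the integers $\alpha_j(\sK)$ determined by
\begin{equation}\label{alpha}
\sum_{S\in\sK}t^{|S|}=\sum_{j=0}^{n}\alpha_j(\sK)(1+t)^j .
\end{equation}
\end{definition}

Finally, we recover~\cite[Theorem 3.15]{GL}.

\begin{theorem}\label{additive}
For every complex $\sK$ on $[m]$,
\[
[X_\sK]=\sum_{j=0}^{m-1}\alpha_j(\sK)[X_j]\quad\text{in }\ \Omega^U_{2m-2}.
\]
The classes $[X_{m-1-2k}]$ with $0\leq k\leq\lfloor\frac{m-1}{2}\rfloor$ form a $\Z$-basis of $B_m$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, both claims can be checked on $h$-polynomials. Substituting~\eqref{alpha}, at $t$ and at $1/t$, into~\eqref{hf} gives
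\[
(t-1)\,h_\sK(t)=\sum_{j=0}^n\alpha_j(\sK)(1+t)^j(t^{m-j}-1)=(t-1)\sum_{j=0}^n\alpha_j(\sK)H_{n,j}(t).
\]
This proves the first claim.

Every $h_\sK$ lies in the group $P_n:=\{p\in\Z[t]\mid t^np(1/t)=p(t)\}$. The polynomials $H_{n,j}$ with $n-j$ even are independent by Lemma~\ref{lower}, so it suffices to show that they generate $P_n$. We use induction on $n$, starting from $P_0=\Z$ and $H_{0,0}=1$. Let $p\in P_n$ with $n\geq1$. If $n$ is odd, then $p(-1)=0$. If $n$ is even, then $H_{n,0}(-1)=1$, and we arrange that $p(-1)=0$ by subtracting an integer multiple of $H_{n,0}$. In both cases $p=(1+t)q$ with $q\in P_{n-1}$. Since $(1+t)H_{n-1,j}=H_{n,j+1}$, the induction hypothesis for $q$ completes the proof.
\end{proof}

\end{document}
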